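\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\op}{\mathrm{op}}
\newcommand{\htens}{\mathbin{\overline{\otimes}}}
\newcommand{\Aff}{\mathscr U}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Vanishing of the first continuous $L^2$-cohomology]
{An elementary proof that the first continuous $L^2$-cohomology
of free group factors vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alekseev's theorem that the interpolated free group
factors have trivial first continuous $L^2$-cohomology. The proof works for
every II$_1$-factor, so it also recovers the theorem of Popa and Vaes. In place
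of free probability and ultrapowers, it uses the powers of one Haar unitary and
the inequalities of Bessel and Cauchy--Schwarz.
\end{abstract}
\maketitle

\section{Introduction}

Connes and Shlyakhtenko \cite{CS} carried the theory of $L^2$-Betti numbers
over to finite von Neumann algebras. Thom \cite{Thom} described the first of
these numbers in terms of derivations from the algebra $M$ into the operators
affiliated with $M\htens M^\op$. He also proposed a variant in which one keeps
only the derivations that are continuous from the norm topology to the measure
topology. Their quotient by the inner derivations is the first continuous
$L^2$-cohomology of $M$.

This cohomology was shown to vanish for factors that have a Cartan subalgebra or
are not prime \cite{Thom}, and for factors with property (T) or property
$\Gamma$ \cite{AK}. Alekseev \cite{Al} proved that it vanishes for the
interpolated free group factors $L\F_r$, $1<r<\infty$. His proof combines a
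spectral computation from free probability, weakly mixing groups of
automorphisms of $L\F_3$, and the compression formula of \cite{AK}. Continuity
is essential here: according to a recent preprint of Huang, Kudaybergenov,
Sukochev and Yan \cite{HKSY}, the factors $L\F_n$, $2\leq n<\infty$, have
discontinuous derivations that are not inner.

The simplest earlier proof known to us is that of Popa and Vaes \cite{PV}, who
extended the theorem to all finite von Neumann algebras. After reducing to
II$_1$-factors with separable predual, they choose an irreducible hyperfinite
subfactor \cite{Po81} and make the derivation vanish on it by
\cite[Theorem 6.4]{Thom}. They then reproduce Alekseev's free family in an
ultrapower, using Popa's free independence theorem \cite{Po95}, and conclude
with the distribution of a sum of free Haar unitaries, computed by Haagerup and
Larsen \cite{HL}.

The proof given here needs none of these results. Both earlier arguments
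determine the spectral distribution of a certain sum of unitaries in order to
show that it is large on almost the whole space. To contradict continuity,
however, it is enough that the values of the derivation be large on a fixed
proportion of the space. This follows from estimates of their second and fourth
moments, and such estimates do not require freeness.

There are three steps. We first subtract an inner derivation so that the given
derivation $\delta$ vanishes on a single Haar unitary $u$. Next, assuming that
$\delta(v)\neq0$ for a unitary $v$, we form the words
\[
 g_n=u^{k_1}v\,u^{k_2}v\cdots u^{k_n}v .
\]
The exponents are chosen one after another, each so large that the new term in
the Leibniz expansion of $\delta(g_n)$ is almost uncorrelated with the previous
ones. This controls the two moments. Finally, the moment bounds prevent
$\delta(g_n/\sqrt n)$ from tending to zero in measure, although
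$\norm{g_n/\sqrt n}\to0$.

Several of these ideas are borrowed. Testing continuity on long rescaled words
is due to Alekseev \cite[Proposition 3.1]{Al}. Popa and Vaes \cite{PV} applied
this test to words that alternate between an arbitrary unitary and unitaries
killed by $\delta$, and the initial normalisation is an easy case of the one
they take from \cite{Thom}. The comparison of moments is the method of Paley and
Zygmund \cite{PZ}, and the successive choice of almost orthogonal terms from a
weakly null sequence is familiar from the proof of the Banach--Saks theorem. Our
contribution is to observe that the last two devices, in the form of
Lemma~\ref{lem:step}, can replace free independence.

\section{Preparatory results}

We fix notation and prove three short lemmas about a finite von Neumann algebra
$N$. They will be applied to $N=M\htens M^\op$.

\subsection{Notation}
Finite von Neumann algebras come with a faithful normal tracial state $\tau$,
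and tensor products carry the product trace. We write $\norm{x}$ for the
operator norm and $\norm{x}_2=\tau(x^*x)^{1/2}$. The $*$-algebra of closed
densely defined operators affiliated with $N$ is denoted by $\Aff(N)$. The sets
\[
 V(\eps)=\{a\in\Aff(N)\mid \norm{ap}<\eps\text{ and }\tau(1-p)<\eps
 \text{ for some projection }p\in N\}
\]
form a basis of zero neighbourhoods for the \emph{measure topology}, which makes
$\Aff(N)$ a topological $*$-algebra \cite{Nelson}. Each $V(\eps)$ is invariant
under left multiplication by the unitaries of $N$.

\subsection{Derivations and cocycles}
Let $M$ be a finite von Neumann algebra and put $\Aff=\Aff(M\htens M^\op)$. This
is an $M$-bimodule with $x\cdot\zeta\cdot y=(x\otimes y^\op)\zeta$. A
\emph{derivation} is a linear map $\delta\colon M\to\Aff$ such that
$\delta(xy)=x\cdot\delta(y)+\delta(x)\cdot y$. It is called \emph{continuous} if
it is continuous from the norm topology to the measure topology; by the closed
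graph theorem, this is the same as being closable. The \emph{inner} derivations
\[
 \delta_\zeta(x)=x\cdot\zeta-\zeta\cdot x,\qquad \zeta\in\Aff,
\]
are continuous, and $H^1_c(M,\Aff)$ is the space of continuous derivations
modulo the inner ones.

We use the standard passage from derivations to group cocycles. For a unitary
$g\in M$ set
\[
 \pi(g)=g\otimes(g^*)^\op,\qquad c_\delta(g)=\delta(g)\cdot g^* .
\]
Then $\pi$ is a homomorphism into the unitary group of $M\htens M^\op$, and the
Leibniz rule gives
\begin{equation}\label{eq:cocycle}
 c_\delta(gh)=c_\delta(g)+\pi(g)c_\delta(h),\qquad c_\delta(1)=0 .
\end{equation}
For an inner derivation we have $c_{\delta_\zeta}(g)=(\pi(g)-1)\zeta$.

\subsection{Haar unitaries}
A unitary $u$ is a \emph{Haar unitary} if $\tau(u^k)=0$ for all $k\neq0$. Every
diffuse finite von Neumann algebra, and in particular every II$_1$-factor,
contains one: repeated halving of projections gives a trace-preserving
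embedding of $L^\infty[0,1]$, and we take the image of $t\mapsto e^{2\pi it}$.
If $u\in M$ is a Haar unitary, then so is $\pi(u)$, because
$\tau(\pi(u)^k)=|\tau(u^k)|^2$.

\begin{Lemma}\label{lem:haar}
Let $U\in N$ be a Haar unitary. Then $\tau(xU^k)\to0$ as $k\to\infty$ for every
$x\in N$, and $U-1$ is invertible in $\Aff(N)$.
\end{Lemma}
\begin{proof}
The powers of $U$ are orthonormal in $L^2(N,\tau)$, so the first claim follows
from Bessel's inequality. The spectral projection $q=\chi_{\{1\}}(U)$ satisfies
$\tau(q)=\tau(qU^k)\to0$. Hence $q=0$, and Borel functional calculus defines
$(U-1)^{-1}\in\Aff(N)$.
\end{proof}

\subsection{Moments and convergence in measure}
For $s>0$ and an integer $n\geq0$, let
\[
 K_n(s)=\{\eta\in N\mid \tau(\eta^*\eta)\geq ns/2
 \ \text{ and }\ \norm{\eta^*\eta}_2\leq 3n\}.
\]
Note that $0\in K_0(s)$. The next lemma, which passes from $K_n(s)$ to
$K_{n+1}(s)$, is the main point of the proof.

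\begin{Lemma}\label{lem:step}
Let $U\in N$ be a Haar unitary and $W\in N$ any unitary. Let $\xi\in N$ satisfy
$0<\norm{\xi}\leq1$, and put $s=\tau(\xi^*\xi)$. If $\eta\in K_n(s)$, then
\[
 \eta+WU^k\xi\in K_{n+1}(s)\quad\text{for all sufficiently large }k.
\]
\end{Lemma}
\begin{proof}
We have $(\eta+WU^k\xi)^*(\eta+WU^k\xi)=b+d_k$ with the selfadjoint elements
\[
 b=\eta^*\eta+\xi^*\xi,\qquad d_k=\eta^*WU^k\xi+(\eta^*WU^k\xi)^* .
\]
They satisfy $\norm{b}_2\leq3n+1$ and
\[
 \norm{d_k}_2^2\leq4\norm{\eta}_2^2=4\tau(\eta^*\eta)
 \leq4\norm{\eta^*\eta}_2\leq12n .
\]
For selfadjoint $y\in N$, Lemma~\ref{lem:haar} gives
$\tau(yd_k)=2\operatorname{Re}\tau(\xi y\eta^*WU^k)\to0$. Taking $y=1$, we get
\[
 \lim_{k\to\infty}\tau(b+d_k)=\tau(\eta^*\eta)+s>(n+1)s/2 .
\]
Taking $y=b$, we get
\[
 \limsup_{k\to\infty}\norm{b+d_k}_2^2
 =\norm{b}_2^2+\limsup_{k\to\infty}\norm{d_k}_2^2
 \leq(3n+1)^2+12n<9(n+1)^2 .
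\]
Both inequalities are strict, so the two conditions defining $K_{n+1}(s)$ hold
for all large $k$.
\end{proof}

\begin{Lemma}\label{lem:measure}
Let $s>0$ and $\eta_n\in K_n(s)$ for $n\geq1$. Then $\eta_n/\sqrt n$ does not
converge to $0$ in measure.
\end{Lemma}
\begin{proof}
Suppose that $\eta_n/\sqrt n\in V(\eps)$, with corresponding projection $p$. By
the Cauchy--Schwarz inequality,
\[
 ns/2\leq\tau(\eta_n^*\eta_n)
 =\norm{\eta_np}_2^2+\tau\bigl(\eta_n^*\eta_n(1-p)\bigr)
 \leq n\eps^2+3n\sqrt\eps .
\]
So if $\eps^2+3\sqrt\eps<s/2$, no term of the sequence lies in $V(\eps)$.
\end{proof}

\section{Discontinuity of non-inner derivations}

In this section $N=M\htens M^\op$ and $\Aff=\Aff(N)$.

\begin{Prop}\label{prop:discontinuous}
A nonzero derivation $\delta\colon M\to\Aff$ that vanishes on a Haar unitary
$u\in M$ is not continuous.
\end{Prop}
\begin{proof}
Write $c=c_\delta$ and $U=\pi(u)$. Since $M$ is spanned by its unitaries, there
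is a unitary $v\in M$ with $c(v)\neq0$. Put
\[
 a=(1+|c(v)|)^{-1},\qquad \xi=c(v)a .
\]
By polar decomposition, $\xi\in N$ and $0<\norm{\xi}\leq1$. Let
$s=\tau(\xi^*\xi)$.

As $c(u)=0$, the cocycle identity \eqref{eq:cocycle} gives $c(u^k)=0$ for
$k\geq1$, and then
\begin{equation}\label{eq:recursion}
 c(gu^kv)a=c(g)a+\pi(g)U^k\xi
\end{equation}
for every unitary $g\in M$. We now choose unitaries $g_n\in M$ such that
\[
 c(g_n)a\in K_n(s),\qquad n\geq0 .
\]
Start with $g_0=1$. Once $g_n$ is chosen, \eqref{eq:recursion} and
Lemma~\ref{lem:step}, applied with $\eta=c(g_n)a$ and $W=\pi(g_n)$, show that
$g_{n+1}=g_nu^kv$ has the required property for $k$ large.

If $\delta$ were continuous, $\delta(g_n/\sqrt n)$ would tend to $0$ in measure.
Left multiplication by unitaries preserves each $V(\eps)$, and right
multiplication by $a$ is continuous. Hence
\[
 \frac{c(g_n)a}{\sqrt n}
 =\bigl(1\otimes(g_n^*)^\op\bigr)\,\delta\Bigl(\frac{g_n}{\sqrt n}\Bigr)\,a
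\]
would tend to $0$ in measure too, contrary to Lemma~\ref{lem:measure}.
\end{proof}

\begin{Thm}\label{thm:main}
If $(M,\tau)$ is a diffuse finite von Neumann algebra, then every continuous
derivation $\delta\colon M\to\Aff(M\htens M^\op)$ is inner.
\end{Thm}
\begin{proof}
Choose a Haar unitary $u\in M$. By Lemma~\ref{lem:haar} we may define
\[
 \zeta=(\pi(u)-1)^{-1}c_\delta(u)\in\Aff .
\]
Then $c_{\delta_\zeta}(u)=c_\delta(u)$, so the continuous derivation
$\delta-\delta_\zeta$ vanishes on $u$. By Proposition~\ref{prop:discontinuous},
it is zero.
\end{proof}

The interpolated free group factors are II$_1$-factors, hence diffuse.
Alekseev's theorem is therefore a special case.

\begin{Thm}
For every $1<r\leq\infty$,
\[
 H^1_c\bigl(L\F_r,\Aff(L\F_r\htens L\F_r^\op)\bigr)=0 .
\]
\end{Thm}

As in \cite{Al}, this gives a negative answer to Thom's question on the free
difference quotients. Let $X_1,\dots,X_n$, $n\geq2$, be free semicircular
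generators of $L\F_n$. A continuous derivation with $X_1\mapsto1\otimes1$ and
$X_2\mapsto0$ would equal some $\delta_\zeta$ with
$(X_2\otimes1-1\otimes X_2^\op)\zeta=0$. The law of $X_2$ has no atoms, so this
forces $\zeta=0$, which is impossible.

\begin{Rem}
Theorem~\ref{thm:main} also yields the full statement of \cite[Theorem 1]{PV},
in which $M$ is an arbitrary finite von Neumann algebra and the measure topology
is defined using all normal tracial states. Only a routine central decomposition
is needed (cf.\ Step~1 of \cite[Lemma 2]{PV}). Write $1=\sum_iz_i$ with central
projections such that each $Mz_i$ is either a matrix algebra or a diffuse
algebra with a faithful normal tracial state. Then $\Aff$ is the direct product
of the bimodules $z_i\cdot\Aff\cdot z_j$, so we may assume that the continuous
derivation $\delta$ takes values in one of them.

If $i\neq j$, expanding $\delta(z_ix)=\delta(xz_i)$ gives $\delta=\delta_\zeta$
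with $\zeta=\delta(z_i)$. If $i=j$, then
$\delta(z_i)=\delta(z_i^2)=2\delta(z_i)$, so $\delta(z_i)=0$ and
$\delta(x)=\delta(xz_i)$. Thus we may replace $M$ by $Mz_i$. In the diffuse case
Theorem~\ref{thm:main} applies. For a matrix algebra with matrix units $e_{kl}$,
we have $\delta=\delta_\zeta$ with $\zeta=\sum_ke_{k1}\cdot\delta(e_{1k})$.
\end{Rem}

\end{document}
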